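\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[authoryear,round]{natbib}
\usepackage{setspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1]{\medskip\noindent\textbf{Proof#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}
\title{Tournaments with Little Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize the equilibrium of the two-player Lazear--Rosen tournament with normal noise and linear-quadratic costs when noise is too small for a pure-strategy equilibrium to exist. The equilibrium is unique and mixes over finitely many effort levels. Let $\bar e$ be the effort whose cost equals the prize, and $\sigma$ the standard deviation of the noise in relative performance. As $\sigma\to0$, the number of effort levels is asymptotic to $\frac{3}{8\pi}(\frac{9\pi}{4})^{1/3}(\bar e/\sigma)^{4/3}$. We obtain their limiting distribution in closed form. It is the same for all cost functions in the class, and it is asymmetric: effort levels are packed most tightly at $\bar e/4$. We also find the exact exponential rate at which agents become indifferent among interior efforts.
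\bigskip

\noindent\textbf{Keywords}: tournament, probit contest, mixed equilibrium, all-pay auction, total positivity

\noindent\textbf{JEL codes}: C72, D44, D72, M52
\end{abstract}

\onehalfspacing

\section{Introduction}

Most of tournament theory is built on a first-order condition. Two agents exert the same effort, luck selects the winner, and the marginal cost of effort equals the prize times the density of a tie. This describes an equilibrium only if luck matters enough. When performance is measured precisely, or the prize is large, an agent would rather give up than match her rival. The difficulty was noted by \citet{LR} and discussed by \citet{NS}, and the usual response is to assume that the variance of noise is large.

The opposite extreme is also well understood. Without noise, the tournament is an all-pay auction, in which agents randomize continuously over an interval \citep{BKV96}. Between the two extremes lies the open question of how agents behave when noise is present but small. For normal noise, the leading specification, payoffs are known to approach those of the all-pay auction. To our knowledge, the structure of the equilibrium strategy has not been determined, not even the order of magnitude of the number of efforts it uses.

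We answer this question, to leading order, for two identical agents with linear-quadratic costs. At every noise level there is one equilibrium, and it has finite support. Our main result gives the asymptotic size and shape of that support. Let $L=\bar e/\sigma$ be the range of undominated efforts measured in standard deviations of noise. Agents use about $0.229\,L^{4/3}$ effort levels, and the density of these levels near effort $\xi\bar e$ is proportional to
\[
\min\{3\xi,\,1-\xi\}^{1/3}.
\]

Three features stand out. First, the number of levels grows faster than $L$, so neighboring levels become much closer to each other than one standard deviation of noise. Second, the shape of the cost function drops out. Costs determine how much probability is placed in a region, but not how many points carry it. Third, the support is lopsided. This is so even with linear costs, when the limiting distribution of effort is uniform.

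\paragraph{Related literature} Mixed equilibria have been studied for other contest technologies. \citet{CG} solve contests with a piecewise linear success function. \citet{BKV94} and \citet{E15} study Tullock contests with increasing returns. \citet{AD} and \citet{E17} give conditions under which noisy contests reproduce the payoffs of the all-pay auction. The closest paper is \citet{ES}, on the logistic contest of \citet{H}. They prove that its equilibrium is unique and has finite support, and they bound the size of the support from below and the undissipated rent from above. \citet{E21} analyzes the same technology using P\'olya frequency functions. Our Proposition \ref{prop:unique} is the counterpart of these results for normal noise and uses arguments of the same kind. Our contribution is Proposition \ref{prop:main}, which gives matching upper and lower bounds, the constant, and the location of the support.

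The exponent $4/3$ also appears in information theory. \citet{MTAM} and \citet{AM} predicted it for the number of mass points of the optimal input to a Gaussian channel with bounded amplitude. \citet{FBD} proved the lower bound, and \citet{FZGW} and \citet{Li} obtained the exact asymptotics. Several of our steps have counterparts there. Flatness is derived from a weighted quadratic estimate by \citet{FBD} and \citet{FZGW}. The latter also bound gaps with a band-limited test function, control crowding by Gaussian quadrature, and restrict the lower supporting slopes of a limiting profile through the optimality conditions. These results do not cover the tournament. The channel problem is a concave maximization with a symmetric solution, and both proofs of the exact asymptotics use that symmetry. The tournament is a game with a skew-symmetric kernel, and its two ends behave differently. We handle this with a comparison inequality based on total positivity (Lemma \ref{lem:compare}), which needs neither symmetry nor any ordering of the gaps.

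\bigskip

Section \ref{sec:model} presents the model and proves uniqueness. Section \ref{sec:small} states the main result and derives it from five lemmas. Section \ref{sec:conclusions} concludes. The remaining proofs are in the appendix.

\section{The model and preliminaries}
\label{sec:model}

\paragraph{The environment} Two risk neutral agents simultaneously choose efforts $e_i\ge0$ at cost $c(e)=c_1e+c_2e^2/2$, where $c_1,c_2\ge0$ are not both zero. Agent $i$ produces $e_i+\varepsilon_i$, and the shocks are independent $N(0,\sigma^2/2)$. The agent with the higher output receives a prize $v>0$. Agent $i$'s payoff is therefore
\[
v\,\Phi\Big(\frac{e_i-e_j}{\sigma}\Big)-c(e_i),
\]
where $\Phi$ is the standard normal cdf, with density $\varphi$. Define $\bar e$ by $c(\bar e)=v$, and let $L=\bar e/\sigma$. We keep $v$, $c_1$ and $c_2$ fixed. Throughout, $C$ and $\gamma$ denote large and small positive constants that do not depend on $L$ and may change from line to line.

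\begin{proposition}
\label{prop:unique}
For every $\sigma>0$ the tournament has a unique equilibrium. It is symmetric and has finite support in $[0,\bar e]$. For $\sigma\le\bar e$, the lowest effort in the support is at most $C\sigma$, the highest is at least $\bar e-C\sigma$, consecutive efforts differ by at most $C\sigma$, and each agent's payoff is at most $C\sigma$.
\end{proposition}

In particular, the equilibrium is mixed when $\sigma$ is small, and the number of effort levels is at least of order $L$.

\paragraph{Normalization} We measure effort in units of $\sigma$ and multiply payoffs by $L/v$. Marginal cost becomes
\[
m(x)=\alpha+\beta x/L,\qquad \alpha=c_1\bar e/v,\quad \beta=c_2\bar e^2/v,\quad \alpha+\beta/2=1 .
\]
Let $\mu$ be $L$ times the equilibrium distribution of effort. Its atoms are $x_1<\dots<x_K$, and its \emph{gaps} have lengths $g_j=x_{j+1}-x_j$. The payoff from effort $x$ is
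\[
W(x)=\int\Phi(x-s)\dd\mu(s)-\int_0^xm(s)\dd s .
\]
Let $V=W-W(x_1)$ be the gain from deviating to $x$, and let $u=V'$. Both are entire functions. Since $m$ is affine, $\varphi*m=m$, and so
\begin{equation}
\label{eq:u}
u=\varphi*\nu,\qquad \dd\nu=\dd\mu-m(s)\dd s\quad\text{on }\R .
\end{equation}
The equilibrium conditions are
\begin{equation}
\label{eq:KT}
V\le0\ \text{ on }[0,\infty),\qquad V(x_j)=0,\qquad u(x_j)\le0\ \text{ with equality if }x_j>0 .
\end{equation}

\section{Equilibrium with small noise}
\label{sec:small}

\subsection{The main result}

Define
\[
\theta^*(\xi)=\min\{9\pi\xi,\ 3\pi(1-\xi)\},\qquad \xi\in[0,1].
\]

\begin{proposition}
\label{prop:main}
Fix $0\le\xi_1<\xi_2\le1$ and let $\sigma\to0$.

\noindent (i) The number of equilibrium effort levels in $[\xi_1\bar e,\xi_2\bar e]$ is
\[
\left(\frac1{2\pi}\int_{\xi_1}^{\xi_2}\theta^*(\xi)^{1/3}\dd\xi+o(1)\right)L^{4/3}.
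\]
In particular, their total number satisfies
\[
K\sim\frac{3}{8\pi}\Big(\frac{9\pi}{4}\Big)^{1/3}\Big(\frac{\bar e}{\sigma}\Big)^{4/3}.
\]

\noindent (ii) Let $\ell$ be the largest loss an agent can suffer by deviating to an effort in $[\xi_1\bar e,\xi_2\bar e]$. Then
\[
L^{-2/3}\log\ell\ \longrightarrow\ -\tfrac12\min_{\xi_1\le\xi\le\xi_2}\theta^*(\xi)^{2/3}.
\]
\end{proposition}

The following heuristic explains the formula and plays no role in the proof. Suppose that the atoms near $x$ are spaced $2\pi/k(x)$ apart. Noise smooths them out but leaves a ripple in the marginal benefit of effort, with amplitude about $e^{-k^2/2}$. If $k$ were constant, the crests of the ripple would sit on the atoms. When $k$ varies, they are displaced toward higher $k$ by a phase of $k^2|k'|/2$.

Optimality requires the marginal payoff to cross zero from above at every atom. A crest must therefore lie a quarter of a period below each atom or, equivalently, three quarters of a period above it. Near the top of the support, $k$ grows as effort falls, so the smallest suitable phase is $\pi/2$ and $(k^3)'=-3\pi$. Near the bottom, $k$ grows as effort rises, so the smallest suitable phase is $3\pi/2$ and $(k^3)'=9\pi$. The two regimes meet a quarter of the way up.

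A proof must do without the assumption of regular spacing. It must also exclude phases that exceed these by whole periods, since they satisfy the same local optimality conditions.

\subsection{Near-indifference}

From now on $L$ is large. Put $r=L^{1/10}$ and $d(x)=\min\{x,L-x\}$. Complex numbers are written $z=x+iy$. The notation $A\lesssim B$ means $A\le C(L+|z|)^CB$, with $z$ omitted if there is no complex argument.

\begin{lemma}
\label{lem:decay}
If $d(x)\ge r$, then $|V(x)|\le\exp(-d(x)^{2/3}/20)$.
\end{lemma}

A payoff can be this flat only if the opponent's atoms are close together.

\begin{lemma}
\label{lem:flat}
Let $x\in[1,L]$ and $L^{1/40}\le k\le\sqrt\rho\le\sqrt L$. Suppose that $|V|\le e^{-k^2/2}$ on $[x-\rho,x+\rho]$.

\noindent (i) For $|y|\le k$ we have $|V(z)|+|u(z)|\lesssim e^{k|y|-k^2/2}$. For all $y$,
\begin{equation}
\label{eq:growth}
\big(|V(z)|+|u(z)|\big)e^{-y^2}\lesssim\exp\Big(-\frac{k^2}{4}-\frac{(|y|-k/2)^2}{2}\Big).
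\end{equation}

\noindent (ii) For each fixed $\epsilon>0$ and all large $L$, there is an atom at distance less than $(1+\epsilon)\pi/k$ from $x$.
\end{lemma}

Take $\rho=d(x)/2$ and $k=\gamma d(x)^{1/3}$. The two lemmas give $g_j\le Cd(x_j)^{-1/3}$ whenever $d(x_j)\ge3r$. The other gaps are at most $C$ by Proposition \ref{prop:unique}. Hence, for every interval $I$,
\begin{equation}
\label{eq:gaps}
\sum_{\text{gaps meeting }I}g_j^2\le C\big(|I|^{2/3}+r\big).
\end{equation}

\subsection{The limiting profile}

Every sequence $L\to\infty$ has a subsequence along which the functions $Q_L(\xi)=-L^{-2/3}\log|V(L\xi)|$ on $[0,1]$ have a lower semicontinuous limit $Q:[0,1]\to[0,\infty]$ in the following sense \citep[Proposition 8.1 and Theorem 8.5]{DM}:
\begin{equation}
\label{eq:epi}
\begin{aligned}
&\liminf Q_L(\xi_L)\ge Q(\xi)\quad\text{for every sequence }\xi_L\to\xi,\\
&\lim Q_L(\xi_L)=Q(\xi)\quad\text{for some sequence }\xi_L\to\xi .
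\end{aligned}
\end{equation}
We work along such a subsequence and write $q=\sqrt{2Q}$ and $\theta=q^3$. By Lemma \ref{lem:decay}, $\theta>0$ on $(0,1)$. The first line of (\ref{eq:epi}) has a consequence that we use repeatedly.

\begin{itemize}
\item[(F)] If $\xi\in(0,1)$ and $0<q'<q(\xi)$, there is $\delta>0$ such that, for large $L$, Lemma \ref{lem:flat} applies with $k=q'L^{1/3}$ at every $x$ within $2\delta L$ of $L\xi$.
\end{itemize}

The next lemma is the rigorous form of the phase condition.

\begin{lemma}
\label{lem:slopes}
Let $\xi\in(0,1)$ and let $\psi$ be a $C^2$ function with $\psi\le\theta$ near $\xi$ and $\psi(\xi)=\theta(\xi)$. Then $\psi'(\xi)\in-3\pi+12\pi\mathbb Z$.
\end{lemma}

The admissible slopes are thus $9\pi,21\pi,\dots$ and $-3\pi,-15\pi,\dots$. The next lemma excludes all but the first in each list.

\begin{lemma}
\label{lem:bounds}
We have $\theta(\xi)\le C\min\{\xi,1-\xi\}$. If $\theta(\xi)=\lambda\xi$ near $0$, then $\lambda\le20\pi$. If $\theta(\xi)=\lambda(1-\xi)$ near $1$, then $\lambda\le8\sqrt3\,\pi$.
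\end{lemma}

The last lemma converts the profile into a count.

\begin{lemma}
\label{lem:count}
If $\theta$ is continuous, the number of atoms in $[L\xi_1,L\xi_2]$ is
$\big(\frac1{2\pi}\int_{\xi_1}^{\xi_2}q(\xi)\dd\xi+o(1)\big)L^{4/3}$.
\end{lemma}

\begin{proof}{ of Proposition \ref{prop:main}}
By Lemma \ref{lem:bounds}, $\theta$ is finite. We claim that it is concave on $(0,1)$.\footnote{Testing a lower semicontinuous function only from below is a device of \citet{BJ}.} If not, there are an interval $I\subset(0,1)$ and an affine function $\psi$ such that $\theta-\psi$ is smaller at some interior point of $I$ than at both endpoints. This remains true when the slope of $\psi$ is perturbed. For each such slope, $\theta-\psi$ attains its minimum over $I$ in the interior. So $\theta$ is touched from below with every slope in an interval, which contradicts Lemma \ref{lem:slopes}.

A concave function is twice differentiable almost everywhere, and at such points it is touched from below by a parabola. Hence $\theta'\in-3\pi+12\pi\mathbb Z$ almost everywhere. Since $0<\theta\le C\min\{\xi,1-\xi\}$ on $(0,1)$, the derivative is bounded, and $\theta$ consists of finitely many linear pieces. The first slope is positive and at most $20\pi$, so it is $9\pi$. The last slope is negative and at least $-8\sqrt3\,\pi>-15\pi$, so it is $-3\pi$. No admissible slope lies between these two. Therefore $\theta=\theta^*$.

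The limit does not depend on the subsequence. Part (i) now follows from Lemma \ref{lem:count} and $\int_0^1(\theta^*)^{1/3}=\frac34(9\pi/4)^{1/3}$. Part (ii) follows from (\ref{eq:epi}) and the continuity of $\theta^*$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

When noise is small, agents in a Lazear--Rosen tournament approximate the continuous strategy of the all-pay auction with a finite grid. The size and layout of the grid depend, to leading order, only on the ratio $\bar e/\sigma$. Away from the ends of the effort range, the approximation is so good that the loss from deviating is exponentially small in $(\bar e/\sigma)^{2/3}$.

Our analysis covers two identical agents and affine marginal costs. With more agents, the payoff is no longer linear in the opponents' common strategy. With other costs, identity (\ref{eq:u}) needs to be modified. We leave these cases, and the lower-order terms in $K$, open.

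\appendix
\section*{Appendix A. Proofs}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{A\arabic{lemma}}

\begin{proof}{ of Proposition \ref{prop:unique}}
Efforts above $L$ are strictly dominated by zero effort. Add the opponent's cost to each payoff and subtract half the prize. This leaves best replies unchanged and gives a symmetric zero-sum game with a continuous payoff on $[0,L]^2$. Optimal strategies therefore exist, they are the same for both players, and the equilibria are exactly the pairs of optimal strategies. Against any strategy, $W$ is entire and nonconstant, so it has finitely many maximizers. Hence optimal strategies have finite support.

Let $\mu$ and $\tilde\mu$ be optimal, and let the union of their supports have $n$ points. Each of these points maximizes both $W$ and $\tilde W$ on $[0,\infty)$. So $W-\tilde W$ takes the same value at all $n$ points, and its derivative vanishes at the positive ones. With Rolle's theorem, $\varphi*(\mu-\tilde\mu)$ has at least $2n-2$ real zeros. A nontrivial combination of $n$ translates of $\varphi$ has at most $n-1$. Thus $\mu=\tilde\mu$ if $n\ge2$, and the case $n=1$ is trivial.

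Now let $L\ge1$. By (\ref{eq:KT}), $\varphi*\mu(x_j)\le m(x_j)$, so $\mu([x_j-1,x_j+1])\le m(x_j)/\varphi(1)$. Also $m(px)\le p\,m(x)$ for $p\ge1$ and $x\ge0$. Summing over unit intervals gives, for $x\ge0$,
\[
\varphi*\mu(x)+\int\Phi(-|s-x|)\dd\mu(s)\le Cm(x+1).
\]
Let $(x',x'')$ be a gap or the interval $(0,x_1)$. Since $V(x')\le V(x'')$,
\[
\tfrac12(x''-x')\,m(x'')\le\int_{x'}^{x''}m\le\int\big[\Phi(x''-s)-\Phi(x'-s)\big]\dd\mu(s)\le Cm(x''+1).
\]
Hence $x''-x'\le C$. Next, $W(x_1)\le\int\Phi(x_1-s)\dd\mu(s)\le C$. Finally, $\int_0^xm\le x$ on $[0,L]$, so $W(x_1)=W(x_K)\ge L-C-x_K$. This gives $x_K\ge L-C$.
\end{proof}

The proof also shows that
\begin{equation}
\label{eq:real}
|V|+|u|\le Cm\quad\text{and}\quad 1/L\le m\le2\qquad\text{on }[1,L].
\end{equation}
Directly from the definitions,
\begin{equation}
\label{eq:global}
|V(z)|+|u(z)|\le C(L+|z|)^2e^{y^2/2}.
\end{equation}

\subsection*{A.1 Weighted identities}

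Let $w(y)=\sqrt{2/\pi}\,e^{-2y^2}$, and let $\mathcal H$ be the Hilbert space of entire functions with finite norm
\[
\|F\|^2=\iint|F(z)|^2w(y)\dd x\dd y=\frac1{2\pi}\int|\hat F(\omega)|^2e^{\omega^2/2}\dd\omega .
\]
The two expressions agree by Plancherel's theorem on horizontal lines. The same computation gives $\|F'\|^2=\iint(4y^2-1)|F|^2w$. The second expression shows that the reproducing kernel of $\mathcal H$ is $\varphi(z-s)$. In particular, $|F(z)|\le\|F\|e^{y^2}$.

\begin{lemma}
\label{lem:identities}
Let $\chi(z)=\exp(-a_2z^2+a_1z+a_0)$ with real coefficients and $0<a_2\le1/4$. Put $\kappa=\chi'(x)/\chi(x)$ and $\dd\Pi=|\chi(z)||V(z)|^2w(y)\dd x\dd y$. Then
\begin{align}
\iint2y\sin(\kappa y)\dd\Pi&=\int\chi Vm\dd x,\label{eq:id1}\\
\iint(4y^2-1)\cos(\kappa y)\dd\Pi&=\chi(0)u(0)\mu(\{0\})+\frac\beta L\int\chi V\dd x.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}{}
By the reproducing property and (\ref{eq:u}), $\int G\dd\nu=\iint G\bar uw$ for $G=\chi V$ and for $G=(\chi V)'$. The bound (\ref{eq:global}) justifies Fubini's theorem and the integrations by parts below. We have $\bar u=\partial_{\bar z}\bar V$ and $\partial_zw=-\partial_{\bar z}w=2iyw$. Therefore
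\[
\int\chi V\dd\nu=\iint2iy\,\chi|V|^2w,\qquad
\int(\chi V)'\dd\nu=-\iint2iy\,\chi V\bar uw=\iint(4y^2-1)\chi|V|^2w .
\]
By (\ref{eq:KT}), the two left-hand sides equal $-\int\chi Vm$ and the right-hand side of (\ref{eq:id2}), respectively. Take real parts and use $\chi(z)=|\chi(z)|e^{i\kappa y}$.
\end{proof}

\begin{proof}{ of Lemma \ref{lem:decay}}
Fix $x_0$ with $d=d(x_0)\ge r$, and take $\chi(z)=\exp(-(z-x_0)^2/d^{4/3})$. Let $I=[x_0-d/2,x_0+d/2]$ and $\Omega=\{x\in I,\ |y|\le d^{1/3}\}$. Put $J=\int_I\chi|V|m$ and $M_n=\iint y^n\dd\Pi$. Write $\eta$ for any quantity $\lesssim e^{-d^{2/3}/5}$. By (\ref{eq:global}), the contributions to (\ref{eq:id1}) and (\ref{eq:id2}) from outside $\Omega$ and $I$ are of this size.

On $\Omega$ we have $|\kappa|\le d^{-1/3}$ and $\cos(\kappa y)\ge1/2$. Hence $(4y^2-1)\cos(\kappa y)\ge2y^2-1$ there. Since $V\le0$ on $I$, the two identities give
\[
J\le2d^{-1/3}M_2+\eta,\qquad 2M_2\le M_0+\eta .
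\]
The entire function $F=\chi^{1/2}V$ has $\|F\|^2=M_0$ and $\|F'\|^2=4M_2-M_0$. From $e^{\omega^2/2}\le\frac18\omega^2e^{\omega^2/2}+C$ and (\ref{eq:real}),
\[
M_0\le\tfrac18\|F'\|^2+C\int\chi V^2\le\tfrac12M_2+CJ+\eta .
\]
Thus $M_2\le CJ+\eta$, so $J\le Cd^{-1/3}J+\eta$, and finally $J\le\eta$. On the other hand, (\ref{eq:real}) gives $J\ge\gamma|V(x_0)|^2/L$. The claim follows because $d\ge L^{1/10}$.
\end{proof}

\begin{proof}{ of Lemma \ref{lem:flat}}
(i) For $|x'-x|\le1$, consider $V(\zeta)\exp(-4(\zeta-x')^2/\rho)$ on the strip $0\le\operatorname{Im}\zeta\le k$. Use the hypothesis, (\ref{eq:global}) and $k^2\le\rho$. The function is at most $L^Ce^{-k^2/2}$ on the real line and at most $L^Ce^{k^2/2}$ on the upper edge. The three-lines theorem gives $|V(x'+iy)|\lesssim e^{k|y|-k^2/2}$ for $|y|\le k$. Cauchy's estimate on discs of radius $1/L$ gives the same bound for $u$. This implies (\ref{eq:growth}) for $|y|\le k$, and (\ref{eq:global}) implies it for $|y|\ge k$.

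(ii) For $|y|\le k$, part (i) gives
\begin{equation}
\label{eq:fourier}
\Big|\int e^{iy(s-x)}\varphi(s-x)\dd\nu(s)\Big|=e^{-y^2/2}|u(x+iy)|\lesssim e^{-(k-|y|)^2/2}.
\end{equation}
The sharp constant in Wirtinger's inequality on an interval of length one is $\pi^2$. So there is a real even $f$, with $\hat f$ smooth and compactly supported in $(-\frac12,\frac12)$, such that $\int s^2f^2<(1+\epsilon)^2\pi^2\int f^2$. Let $h(s)=((1+\epsilon)^2\pi^2-s^2)f(s)^2$. Then $\int h>0$, and $\hat h$ has compact support in $(-1,1)$.

By (\ref{eq:fourier}), the integral of $h(k(s-x))\varphi(s-x)$ against $\nu$ is $\lesssim e^{-\gamma k^2}$ in absolute value. Its integral against $m(s)\dd s$ is $m(x)\int h(ks)\varphi(s)\dd s\ge\gamma/(Lk)$. Hence its integral against $\mu$ is positive, and $\mu$ has an atom where $h(k(s-x))>0$.
\end{proof}

\begin{proof}{ of Lemma \ref{lem:slopes}}
Write $q=q(\xi)\in(0,\infty)$. The function $\psi^{2/3}/2$ touches $Q$ from below at $\xi$, with slope $p=\psi'(\xi)/(3q)$. We must show that $pq/2\in-\pi/2+2\pi\mathbb Z$.

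Take a small closed neighborhood $U\subset(0,1)$ of $\xi$. Choose $b$ so large that
\[
Q(\xi)+p(\zeta-\xi)-(b-1)(\zeta-\xi)^2
\]
is at most $Q(\zeta)$ on $U$ and at most $0$ on $\R\setminus U$. Apply Lemma \ref{lem:identities} with
\[
\chi(z)=\exp\big(L^{2/3}[\,p(z/L-\xi)-b(z/L-\xi)^2\,]\big).
\]
Let $\mathcal E=\exp(-Q(\xi)L^{2/3})$. Call a quantity \emph{negligible} if it is $O(\mathcal Ee^{-\gamma L^{2/3}})$ for some $\gamma>0$. For small $\epsilon>0$, put
\[
I=\{x:|x/L-\xi|\le\epsilon\},\qquad \Omega=\big\{x\in I,\ \big||y|L^{-1/3}-q/2\big|\le\epsilon\big\}.
\]

The contributions to (\ref{eq:id1}) and (\ref{eq:id2}) from outside $\Omega$ and $I$ are negligible. For $x/L\notin U$ this follows from (\ref{eq:global}). For $x/L$ near a point $\zeta\in U$, (F) and (\ref{eq:growth}) show that the density of $\Pi$ is
\[
\lesssim\chi(x)\exp\big(-k^2/2-(|y|-k/2)^2+by^2L^{-4/3}\big),\qquad k=q'L^{1/3},
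\]
for any $q'<q(\zeta)$. If $\zeta\ne\xi$, the choice of $b$ makes $\chi(x)e^{-k^2/2}$ negligible near $L\zeta$ for a suitable $q'$. If $\zeta=\xi$, take $q'$ close to $q$ and a small neighborhood. The term $(|y|-k/2)^2$ then makes the part outside $\Omega$ negligible. Finitely many of these neighborhoods cover $U$. The real integrals are bounded in the same way.

Next, let $J=\int_I\chi|V|m$. By (\ref{eq:epi}), there are points $x_L=L\xi+o(L)$ with $|V(x_L)|=\mathcal Ee^{o(L^{2/3})}$. By (F), $|u|\le\mathcal Ee^{o(L^{2/3})}$ on $[x_L-1,x_L+1]$. So $|V|\ge|V(x_L)|/2$ on an interval of length $e^{-o(L^{2/3})}$, and $J\ge\mathcal Ee^{-o(L^{2/3})}$.

Identity (\ref{eq:id1}) now reads
\[
-\iint_\Omega2|y|\sin(\kappa|y|)\dd\Pi=(1+o(1))J>0 .
\]
In particular, $J\le CL^{1/3}\Pi(\Omega)$. Since $\beta/L\le m(x)/x$, identity (\ref{eq:id2}) gives
\[
\iint_\Omega(4y^2-1)\cos(\kappa|y|)\dd\Pi=O(J/L)=o(\Pi(\Omega)).
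\]
On $\Omega$ we have $\kappa|y|=pq/2+O(\epsilon)$, and $|y|$ is of order $L^{1/3}$. Letting $\epsilon\to0$ yields $\cos(pq/2)=0$ and $\sin(pq/2)\le0$, as required.
\end{proof}

\subsection*{A.2 A comparison inequality}

We treat finite lists of real numbers as multisets, or as vectors sorted in increasing order. For lists $Y$ and $S$ of the same length, let
\[
D(Y,S)=\frac{\det[\varphi(Y_i-S_j)]}{\prod_{i<j}(Y_j-Y_i)(S_j-S_i)}.
\]
This function extends analytically to lists with repeated entries, and it is strictly positive everywhere. This is the extended total positivity of the Gaussian kernel \citep{K}. It is invariant under permuting either list and under exchanging the two lists.

If $Y$ has distinct entries and $|S|=|Y|+1$, put
\[
F_{Y,S}(x)=D(Y\cup x,S)\prod_i(x-Y_i),\qquad
P_Y(x)=\frac{D(Y\cup x,Y\cup x)}{D(Y,Y)}\prod_i(x-Y_i)^2 .
\]
The function $F_{Y,S}$ vanishes exactly on $Y$. It lies in the span of the translates $\varphi(\cdot-S_j)$, where repeated entries contribute derivatives. The function $P_Y$ is a ratio of Gram determinants in $\mathcal H$, so
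\begin{equation}
\label{eq:power}
P_Y(x)=\max\{|F(x)|^2:\ \|F\|\le1,\ F=0\text{ on }Y\}.
\end{equation}
In particular, $P_Y\le1$, and $P_Y$ decreases when $Y$ is enlarged.

\begin{lemma}
\label{lem:det}
Let $x,x'\notin Y$.

\noindent (i) If $x<x'$, then $|F_{Y,S}(x)/F_{Y,S}(x')|$ is nonincreasing in each entry of $S$. Suppose that one entry of $S$ tends to $-\infty$ and that $\min Y<x$. Then the ratio tends to the same ratio with that entry and $\min Y$ deleted. The mirror statement holds at $+\infty$.

\noindent (ii) Let $B_0=Y\cup x$ and $B_1=Y\cup x'$ be sorted, and let $B_\tau=(1-\tau)B_0+\tau B_1$. There are doubly stochastic matrices $\mathsf A_\tau$ such that
\[
\left|\frac{F_{Y,S}(x)}{F_{Y,S}(x')}\right|=\left(\frac{P_Y(x)}{P_Y(x')}\right)^{1/2}\exp\int_0^1(B_1-B_0)^{\top}\mathsf A_\tau(B_\tau-S)\dd\tau .
\]
\end{lemma}

\begin{proof}{}
For lists $Y',S'$ of equal length, Sylvester's determinant identity gives
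\begin{multline*}
D(Y'\cup t,S'\cup s)\,D(Y'\cup t',S'\cup s')-D(Y'\cup t,S'\cup s')\,D(Y'\cup t',S'\cup s)\\
=(t'-t)(s'-s)\,D(Y'\cup\{t,t'\},S'\cup\{s,s'\})\,D(Y',S').
\end{multline*}
Hence the mixed derivatives $\partial_{Y_i}\partial_{S_j}\log D$ are nonnegative. Adding $a$ to all $n$ entries of $S$ multiplies $D$ by $\exp(a\sum Y_i-a\sum S_j-na^2/2)$. So each row of the matrix of mixed derivatives sums to one. By symmetry, so does each column.

The monotonicity in (i) follows from the sign of the mixed derivatives. For the limit, expand the determinant along the column of the escaping entry $s$. The term containing $\varphi(\min Y-s)$ dominates.

For (ii), $\log(|F_{Y,S}(x)|/P_Y(x)^{1/2})$ equals $\log D(B_0,S)-\frac12\log D(B_0,B_0)$ plus a term independent of $x$. Let $\nabla$ denote the gradient in the first list. The derivative of $\log D(B_\tau,S)-\frac12\log D(B_\tau,B_\tau)$ in $\tau$ is
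\[
(B_1-B_0)^\top\big[\nabla\log D(B_\tau,S)-\nabla\log D(B_\tau,B_\tau)\big]=(B_1-B_0)^\top\mathsf A_\tau(S-B_\tau).
\]
Here $\mathsf A_\tau$ is the average of the matrix of mixed derivatives as the second list moves linearly from $B_\tau$ to $S$. Integrate over $\tau$.
\end{proof}

We apply this to the equilibrium. By Rolle's theorem, $u$ has a zero $w_j$ inside each gap $(x_j,x_{j+1})$. Put
\[
Z=(w_1,x_2,w_2,x_3,\dots,w_{K-1},x_K),\qquad X=(x_1,x_1,x_2,x_2,\dots,x_K,x_K).
\]
All entries of $Z$ are zeros of $u$. Let $P=P_{Z\setminus\{w_1,x_K\}}$. For fixed $R\ge4$, we measure the size of $u$ near $t$ by
\[
N(t)=\sup_{z=x+iy}|u(z)|\exp\Big(-y^2+\frac{2y^2-(x-t)^2}{R^2}\Big).
\]

\begin{lemma}
\label{lem:compare}
Let $x,t\in[r,L-r]$ with $|x-t|\ge2$. Then, uniformly in $x$ and $t$,
\[
|u(x)|\le P(x)^{1/2}N(t)\exp\big(M+o(L^{2/3})\big),
\]
where $M$ can be chosen in any of the following ways.

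\noindent (a) In all cases, $M=CL^{1/3}|x-t|^{1/3}$.

\noindent (b) If $x\le2r<t$, then $M=at+(\Gamma\Lambda)^{1/2}$ for any $a\in[0,1]$, where
\[
\Gamma=\sum_{x_j\le t}g_j^2,\qquad
\Lambda=\sum_{x_j\le t}\Big[(g_j-a)_+^2+\int_0^1\big((1+\tau)g_j-a\big)_+^2\dd\tau\Big].
\]

\noindent (c) If $x\ge L-2r>t$, then $M=\sqrt{4/3}\,\sum_{x_j\ge t}g_j^2$.
\end{lemma}

\begin{proof}{}
We may assume that $u(x)\ne0$. Choose $t_1,t_2,t_3\in[t-1,t+1]$ at least $1/2$ apart, none of them a zero of $u$, with $t_3$ the closest to $x$. By Proposition \ref{prop:unique}, all four points lie in $(w_1,x_K)$.

\emph{Step 1: decomposition.} If $\beta=0$, put $Z^+=Z$ and $X^+=X$. If $\beta>0$, let $s_0=-\alpha L/\beta$ be the zero of $m$. Then $u(s_0)>0\ge u(x_1)$ and $s_0<x_1$, so $u$ has a zero $w_0\in(s_0,x_1]$. In this case put $Z^+=Z\cup w_0$ and $X^+=X\cup s_0$.

Let $Y=Z^+\cup\{t_1,t_2\}$, so that $|Y|=|X^+|$. Interpolate $u$ at $Y$ from the span of the translates at $X^+$. With $F_1=F_{Z^+\cup t_2,X^+}$ and $F_2=F_{Z^+\cup t_1,X^+}$, this gives
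\begin{equation}
\label{eq:decomp}
u=u(t_1)\frac{F_1}{F_1(t_1)}+u(t_2)\frac{F_2}{F_2(t_2)}+u_0 .
\end{equation}
The interpolation error of $\varphi(\cdot-s)$ is $F_{Y,X^+\cup s}(\cdot)\prod_j(s-X_j^+)/D(Y,X^+)$, which vanishes when $s$ is an atom. By (\ref{eq:u}),
\[
u_0(\cdot)=-\int F_{Y,X^+\cup s}(\cdot)\,\frac{m(s)\prod_j(s-X^+_j)}{D(Y,X^+)}\dd s .
\]
The weight $m(s)\prod_j(s-X_j^+)$ is nonnegative. At any given point, the functions $F_{Y,X^+\cup s}$ all have the same sign. Therefore
\[
|u_0(x)|\le|u_0(t_3)|\,\sup_s\big|F_{Y,X^+\cup s}(x)/F_{Y,X^+\cup s}(t_3)\big| .
\]

\emph{Step 2: removing distant points.} If $x<t$, put $Z'=Z$, $Z''=Z\setminus w_1$ and $X'=X$. If $x>t$, put $Z'=Z^+$, $Z''=Z^+\setminus x_K$ and $X'=X^+$. Apply Lemma \ref{lem:det}(i), sending $s_0$ and $s$ to $-\infty$ in the first case and $s$ to $+\infty$ in the second. This yields two bounds.
\begin{itemize}
\item The ratios $|F_1(x)/F_1(t_1)|$ and $|F_1(t_3)/F_1(t_1)|$ are at most the corresponding ratios for $F_{Z'\cup t_2,X'}$. The same holds for $F_2$ with $t_1$ and $t_2$ exchanged.
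\item The supremum in Step 1 is at most the corresponding ratio for $F_{Z''\cup\{t_1,t_2\},X'}$.
\end{itemize}

\emph{Step 3: the exponents.} Apply Lemma \ref{lem:det}(ii) to each of these ratios. Let $\bm\delta=|B_1-B_0|$, taken componentwise. Let $\bm v_\tau=B_\tau-X'$ if $x<t$, and $\bm v_\tau=X'-B_\tau$ if $x>t$. The exponent is $\int_0^1\bm\delta^\top\mathsf A_\tau\bm v_\tau\dd\tau$. A doubly stochastic matrix is nonnegative, fixes constant vectors, and has Euclidean operator norm one. So for any $a\ge0$ the exponent is at most
\begin{equation}
\label{eq:exponent}
a\|\bm\delta\|_1+\|\bm\delta\|_2\Big(\int_0^1\|(\bm v_\tau-a)_+\|_2^2\dd\tau\Big)^{1/2}.
\end{equation}
The nonzero entries of $\bm\delta$ are the lengths of the pieces into which the fixed list cuts the segment between the two evaluation points. Each piece lies within a gap. Thus $\|\bm\delta\|_1$ is the length of that segment, and $\|\bm\delta\|_2^2$ is at most the sum of $g_j^2$ over the gaps that meet it.

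Suppose that $x<t$. Then
\[
B_0\le B_1\le(Z\setminus w_1)\cup\{t_1,t_2,t_3\}
\]
componentwise. Hence $(B_1)_i\le\max\{t+1,Z_{i-2}\}$ and $(B_1)_i\le Z_{i+1}$, where terms with indices out of range are omitted. Since $Z_{i-2}\le X_i$, entries $2j-1$ and $2j$ of $\bm v_\tau$ are nonpositive if $x_j\ge t+1$. For the other $j$, they are at most $g_j$ and $g_j+g_{j+1}$, respectively. When $B_0$ contains $x$, we also have $(B_0)_{2j}\le\max\{x,x_{j+1}\}$. In that case,
\begin{equation}
\label{eq:left}
(\bm v_\tau)_{2j-1}\le g_j,\qquad(\bm v_\tau)_{2j}\le g_j+\tau g_{j+1}\qquad\text{if }x_{j+1}\ge x .
\end{equation}

Suppose that $x>t$. If $\beta>0$, the first entry of $\bm v_\tau$ is $s_0-w_0<0$. Discard it and index the rest as in $X$. Now
\[
B_0\ge B_1\ge(Z\setminus x_K)\cup\{t_1,t_2,t_3\},
\]
so $(B_1)_i\ge\min\{t-1,Z_i\}$ and $(B_1)_i\ge Z_{i-3}$. Since $Z_i\ge X_i$, entries $2j-1$ and $2j$ of $\bm v_\tau$ are nonpositive if $x_j\le t-1$. For the other $j$, both are at most $g_{j-1}$. When $B_0$ contains $x$, we also have $(B_0)_{2j}\ge x_j$ for $x_j\le x$. In that case,
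\begin{equation}
\label{eq:right}
(\bm v_\tau)_{2j-1}\le g_{j-1},\qquad(\bm v_\tau)_{2j}\le\tau g_{j-1}\qquad\text{if }x_j\le x .
\end{equation}

In every case, (\ref{eq:gaps}) gives $\|(\bm v_\tau)_+\|_2\le CL^{1/3}$. So the ratios between $t_3$ and $t_1$ or $t_2$ have exponent $O(L^{1/3})$. For the ratios involving $x$, we claim that (\ref{eq:exponent}) is at most $M+o(L^{2/3})$.

For (a), take $a=0$ and use (\ref{eq:gaps}). For (b), use (\ref{eq:left}) and the convexity bound
\[
(g_j+\tau g_{j+1}-a)_+^2\le\frac{((1+\tau)g_j-a)_+^2+\tau((1+\tau)g_{j+1}-a)_+^2}{1+\tau}.
\]
The indices not covered by (\ref{eq:left}) contribute $O(r)$ to the squared norm. So the integral in (\ref{eq:exponent}) is at most $\Lambda+O(r)$, while $\|\bm\delta\|_2^2\le\Gamma+O(1)$. For (c), take $a=0$ and use (\ref{eq:right}) in the same way, with $\int_0^1(1+\tau^2)\dd\tau=4/3$.

\emph{Step 4: assembling the bounds.} Let $p_i$ be the square root of $P_{Z'\cup\{t_j:j\ne i\}}(t_i)$. The function
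\[
u(z)\,e^{-3(z-t)^2/(2R^2)}\prod_{j\ne i}(z-t_j)
\]
vanishes on $Z'\cup\{t_j:j\ne i\}$. By the definition of $N$, its norm in $\mathcal H$ is at most $C_RN(t)$. Hence (\ref{eq:power}) gives $|u(t_i)|\le C_RN(t)p_i$.

Write $\mathcal M=\exp(M+o(L^{2/3}))$. By Steps 2 and 3 and the monotonicity of $P_Y$ in $Y$, each of the first two terms of (\ref{eq:decomp}) is at most $P(x)^{1/2}N(t)\mathcal M$ in absolute value at $x$.

Factoring the Gram determinant of $Z'\cup\{t_1,t_2,t_3\}$ in two ways gives
\[
P_{Z'\cup t_2}(t_3)/P_{Z'\cup t_2}(t_1)=p_3^2/p_1^2,
\]
and likewise with $t_1$ and $t_2$ exchanged. So at $t_3$, the same two terms and $u$ itself are each at most $N(t)p_3e^{o(L^{2/3})}$ in absolute value. The same bound then holds for $u_0(t_3)$. Finally, $p_3^2\le P_{Z''\cup\{t_1,t_2\}}(t_3)$. Steps 1--3 now give $|u_0(x)|\le P(x)^{1/2}N(t)\mathcal M$, which completes the proof.
\end{proof}

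\subsection*{A.3 The end slopes and the count}

\begin{proof}{ of Lemma \ref{lem:bounds}}
We first show that $u$ is not too small near the ends. At $-r$ and $L+r$ we have $\varphi*\mu\le Le^{-r^2/2}$, so $|u|\ge\gamma/L$ at both points. Apply the two-constants theorem in the disc $|z|<4r$ slit along $[r,2r]$. The harmonic measure of the slit at $-r$ is an absolute constant, and $|u|\le e^{Cr^2}$ in the disc by (\ref{eq:global}). Hence $|u(x_-)|\ge e^{-Cr^2}$ for some $x_-\in[r,2r]$. In the same way, $|u(x_+)|\ge e^{-Cr^2}$ for some $x_+\in[L-2r,L-r]$. Since $r^2=o(L^{2/3})$ and $P\le1$, Lemma \ref{lem:compare} with $x=x_\pm$ gives
\begin{equation}
\label{eq:Nlow}
\log N(t)\ge-M-o(L^{2/3}).
\end{equation}

Now let $t=L\xi$ with $\xi\in(0,1)$, and let $k=q'L^{1/3}$ with $q'<q(\xi)$. Use (F) and (\ref{eq:growth}) within $\delta L$ of $t$, and (\ref{eq:global}) elsewhere. For $R\ge4$,
\begin{equation}
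\label{eq:maxy}
\max_y\Big[\frac{2y^2}{R^2}-\frac{(|y|-k/2)^2}{2}\Big]=\frac{k^2}{2(R^2-4)}\le\frac{2k^2}{3R^2}.
\end{equation}
So $\log N(t)\le-k^2/4+k^2/R^2$ for large $L$. Combine this with (\ref{eq:Nlow}), and let $q'\uparrow q(\xi)$ and $R\to\infty$. We obtain
\begin{equation}
\label{eq:qM}
q(\xi)^2/4\le\limsup L^{-2/3}M ,
\end{equation}
where $M$ is given by (b) or (c) of Lemma \ref{lem:compare}. With $a=0$ and (\ref{eq:gaps}), this yields $\theta(\xi)\le C\min\{\xi,1-\xi\}$ on $(0,1)$. Lower semicontinuity extends the bound to the endpoints.

Suppose that $\theta(\zeta)=\lambda\zeta$ on $[0,2\xi]$. Put $\bar g(s)=2\pi(\lambda s)^{-1/3}$ and $a=\bar g(t)$. For fixed $\epsilon>0$, (F), Lemma \ref{lem:flat}(ii) and compactness give $g_j\le(1+o(1))\bar g(x_j)$ uniformly for $\epsilon L\le x_j\le t$. By (\ref{eq:gaps}), the gaps below $\epsilon L$ contribute $O((\epsilon L)^{2/3})$ to $\Gamma$ and $\Lambda$. The function $g\mapsto(pg-a)_+^2/g$ is nondecreasing. Hence, up to $o(L^{2/3})$ and for $1\le p\le2$,
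\[
\Gamma\le\int_0^t\bar g=\tfrac32at,\qquad
\sum_{x_j\le t}(pg_j-a)_+^2\le\int_0^t\frac{(p\bar g-a)^2}{\bar g}=\Big(\tfrac32p^2-2p+\tfrac34\Big)at .
\]
The last coefficient is $1/4$ at $p=1$, and its average over $[1,2]$ is $5/4$. So $\Lambda\le\frac32at$ and $M\le\frac52at$, up to $o(L^{2/3})$. Then (\ref{eq:qM}) reads
\[
\tfrac14(\lambda\xi)^{2/3}\le5\pi\lambda^{-1/3}\xi^{2/3},
\]
which is $\lambda\le20\pi$.

If $\theta(\zeta)=\lambda(1-\zeta)$ near $1$, the same argument gives
\[
\sum_{x_j\ge t}g_j^2\le3\pi\lambda^{-1/3}(L-t)^{2/3}+o(L^{2/3}).
\]
Then (c) and (\ref{eq:qM}) give $\lambda\le12\pi\sqrt{4/3}=8\sqrt3\,\pi$.
\end{proof}

\begin{proof}{ of Lemma \ref{lem:count}}
\emph{A uniform bound.} By (\ref{eq:Nlow}) and Lemma \ref{lem:compare}(a), $N(t)\ge\exp(-CL^{2/3})$ for all $t\in[3r,L-r]$. By (\ref{eq:global}), the supremum defining $N(t)$ is attained at a point $z$ with $|z-t|\le CL^{1/3}$, and $|u(z)|\ge\exp(-CL^{2/3})$. Jensen's formula in a disc of radius $O(L^{1/3})$ around $z$ shows that $u$ has $O(L^{2/3})$ zeros within $L^{1/3}$ of $t$. So any interval of length $\epsilon L$ contains $O(\epsilon L^{4/3})$ atoms. It remains to count the atoms near a fixed $\xi\in(0,1)$.

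\emph{Selected zeros.} Fix $R$ large, then $\epsilon$ small, then $\delta$ small. Put $k=(q(\xi)-\epsilon)L^{1/3}$, so that (F) holds with this $\delta$. Cut the range within $2\delta L$ of $L\xi$ into half-open cells of length $(1+\epsilon)2\pi/k$. By Lemma \ref{lem:flat}(ii), each cell contains an atom. Select one atom from each cell, and one of the points $w_j$ between any two consecutive selected atoms.

The Green function of the strip $|y|<h$ with a real pole $s$ is
\[
G_h(z,s)=\log\Big|\coth\frac{\pi(z-s)}{4h}\Big|.
\]
It is positive and decreasing in $|x-s|$, and $\int G_h(z,s)\dd s=\pi(h-|y|)$. Comparing sums with integrals, we get for $h\in\{k/2,k\}$ and $|x-L\xi|\le3\delta L/2$ that
\begin{equation}
\label{eq:green}
\sum_{s\text{ selected}}G_h(z,s)\ge(1-\epsilon)k(h-|y|)-o(k^2).
\end{equation}
We also use the Poisson--Jensen inequality. If $F$ is holomorphic and bounded on the closed strip, then
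\begin{equation}
\label{eq:PJ}
\log|F(z)|\le\sup_{|\operatorname{Im}\zeta|=h}\log|F(\zeta)|-\sum_sG_h(z,s),
\end{equation}
where $s$ runs over any set of real zeros of $F$.

\emph{A lower bound on $N$.} Apply (\ref{eq:green}) and (\ref{eq:PJ}) with $h=k/2$ to the functions in (\ref{eq:power}), which satisfy $|F|\le e^{y^2}$. For $|x-L\xi|\le\delta L$ this gives
\[
\tfrac12\log P(x)\le-k^2/4+\epsilon k^2 .
\]
By (\ref{eq:epi}), there are points $L\xi+o(L)$ at which $\log|V|=-(Q(\xi)+o(1))L^{2/3}$. Since $V$ vanishes within distance $C$ of these points, there is $x_L=L\xi+o(L)$ with $\log|u(x_L)|\ge-(Q(\xi)+o(1))L^{2/3}$. Now apply Lemma \ref{lem:compare}(a) with $x=x_L$. If $\epsilon$ and $\delta$ are small enough given $R$, then
\begin{equation}
\label{eq:Nlocal}
\log N(t)\ge-k^2/4-k^2/R^2\qquad\text{whenever }|t-L\xi|\le\delta L\text{ and }|t-x_L|\ge2 .
\end{equation}

\emph{Few atoms are unselected.} Fix such a $t$, and let $z=x+iy$ attain the supremum defining $N(t)$. By (\ref{eq:global}), $|x-t|\le\delta L/2$. Comparing (\ref{eq:Nlocal}) with (\ref{eq:growth}) and (\ref{eq:maxy}) shows that $|x-t|\le2k$ and, since $R$ is large, that $|y|\le3k/4$. Moreover,
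\[
\log|u(z)|\ge y^2-\frac{k^2}{4}-\frac{3k^2}{R^2}\ge k|y|-\frac{k^2}{2}-\frac{3k^2}{R^2}.
\]
Apply (\ref{eq:PJ}) with $h=k$ to $u(\zeta)/(\zeta+2iL)^2$. By (\ref{eq:global}), this function is at most $Ce^{k^2/2}$ on the strip. Using (\ref{eq:green}), we find
\[
\sum_{s\text{ unselected atom}}G_k(z,s)\le(\epsilon+3R^{-2}+o(1))k^2,
\]
where the sum is over positive atoms. For $|s-t|\le k$, $G_k(z,s)$ is bounded below by an absolute positive constant. So $[t-k,t+k]$ contains $O(\epsilon+R^{-2})k^2$ unselected atoms. It contains $k^2/((1+\epsilon)\pi)+O(1)$ selected ones.

Tile the range within $\delta L$ of $L\xi$ by such intervals, keeping their centers at least $2$ away from $x_L$. On this range the number of atoms per unit length is $q(\xi)L^{1/3}/(2\pi)$, up to a relative error that can be made arbitrarily small by the choice of $R$, $\epsilon$ and $\delta$. Any compact subinterval of $(0,1)$ is covered by finitely many such ranges. The continuity of $q$ and the uniform bound complete the proof.
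\end{proof}

\end{document}
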